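\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\ed}{\operatorname{\mathsf{ed}}}
\newcommand{\runs}{\operatorname{\mathsf{runs}}}
\newcommand{\hO}{\widehat O}
\newcommand{\tO}{\widetilde O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}

\title{Near-Optimal Quantum Query Bounds for Local Alignment:\\ Longest Common Substring with $k$ Edits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{Local alignment} is the task of finding long, similar substrings in two strings. We study its threshold form, \emph{$k$-edit LCS with threshold $d$}: given strings of lengths $m\le n$, does some length-$d$ substring of the first occur in the second with at most $k$ edits? Its quantum query complexity was known in two boundary cases. The case $k=0$, $m=n$ is Longest Common Substring (Jin and Nogler, SODA 2023). The case $d=m$ is Pattern Matching with Edits (Kociumaka, Nogler, and Wellnitz, STOC 2024).

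We determine the complexity as a function of all four parameters, up to $n^{o(1)}$ factors:
\begin{itemize}
\item For all $k\le d/2$, the problem has quantum query complexity $\sqrt{k+1}\,\big(\sqrt n+(mn)^{1/3}/d^{1/6}\big)$.
\item Computing the length of the longest common substring with $k\le n/2$ edits of two length-$n$ strings has quantum query complexity $n^{2/3}(k+1)^{1/3}$.
\end{itemize}
The upper bounds also hold for mismatches.

The main tool is a reduction from approximate to exact comparisons. After a random sample of the input has been preprocessed, each block of length $\Theta(d)$ selects $(k+1)n^{o(1)}$ short fragments. For all but a few pairs of blocks, the exact matches among the selected fragments decide whether the pair contains a local alignment.
\end{abstract}

\section{Introduction}

Comparing sequences is a basic task in string processing, and its quantum query complexity is now well understood for several problems. These include longest common substring \cite{LS22,AJ22,JN23}, bounded edit distance \cite{GJKT24}, and approximate pattern matching \cite{JN23,KNW24,KNW25}. In each of them, either the match is exact or one of the strings is matched in full. Local alignment, a central problem of computational biology since Smith and Waterman \cite{SW81}, has neither restriction.

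\paragraph*{Longest Common Substring with edits}
In \emph{$k$-edit LCS with threshold $d$}, we are given $S_1\in\Sigma^m$ and $S_2\in\Sigma^n$, where $0\le k<d\le m\le n$. We must decide whether some length-$d$ substring of $S_1$ is within edit distance $k$ of a substring of $S_2$. The \emph{$k$-mismatch} version uses Hamming distance. Both have a substantial classical literature; see \cite{TACA18,CCI18,CKPR21}.

For $k=0$ and $m=n$, Le Gall and Seddighin \cite{LS22} gave the first sublinear quantum algorithm, and Akmal and Jin \cite{AJ22} improved it to $\tO(n^{2/3})$.\footnote{$\tO$ and $\widetilde\Omega$ hide $\operatorname{polylog}(n)$ factors, and $\hO$ hides $n^{o(1)}$ factors.} Jin and Nogler \cite{JN23} then showed that the complexity is $n^{2/3}/d^{1/6}$ up to $n^{o(1)}$ factors. They also studied $k$-mismatch matching, and asked for its optimal query complexity and for that of bounded edit distance. Both questions have been answered. Edit distance takes $\tO(\sqrt{(k+1)n})$ queries \cite{GJKT24}, and pattern matching with edits or mismatches (our case $d=m$) takes $\hO(\sqrt{(k+1)n})$ queries \cite{KNW24,KNW25}.

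We know of no earlier quantum bound designed for the general problem. For $m=n$, Grover search over all length-$d$ substrings, with pattern matching as the test, gives nothing sublinear. A quantum walk that reads whole blocks uses $O(n^{2/3}d^{1/3})$ queries, which gets worse as $d$ grows. Our main result is that allowing $k$ edits costs only a factor of $\sqrt{k+1}$ over the exact problem.

\begin{theorem}[$k$-edit LCS with threshold $d$, upper bound]\label{thm:upper}
Both the $k$-edit and the $k$-mismatch LCS problem with threshold $d$ can be decided with
\[\hO\Big(\sqrt{k+1}\,\big(\sqrt n+(mn)^{1/3}/d^{1/6}\big)\Big)\]
quantum queries.
\end{theorem}

For edits, this factor is necessary on both terms.

\begin{theorem}[$k$-edit LCS with threshold $d$, lower bound]\label{thm:lower}
For $k\le d/2$ and an alphabet of size $O(n/d)$, deciding $k$-edit LCS with threshold $d$ requires $\widetilde\Omega\big(\sqrt{k+1}\,(\sqrt n+(mn)^{1/3}/d^{1/6})\big)$ quantum queries.
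\end{theorem}

Binary search over $d>k$, together with the lower bound at $d=\max\{1,2k\}$, settles the optimization problem.

\begin{corollary}
For two length-$n$ strings and $k\le n/2$, computing the largest feasible threshold $d$ has quantum query complexity $n^{2/3\pm o(1)}(k+1)^{1/3}$.
\end{corollary}

Thus the query complexity is truly sublinear even with $n^{1-\varepsilon}$ edits. Our results concern queries only. Unlike \cite{JN23,KNW25}, we do not obtain sublinear running time.

\paragraph*{From approximate to exact comparisons}
Cut the strings into blocks of length $\Theta(d)$. A quantum walk stores many blocks, and it must relate each new block to all of them with about $\sqrt{kd}$ queries. This is the price of a \emph{single} edit distance computation. For exact matches it suffices to keep the stored substrings sorted \cite{AJ22}, but sorting does not bring similar strings together. Our main technical result, Theorem~\ref{thm:records}, makes sorting applicable again. It gives each block a \emph{record} of $\hO(k+1)$ fragments of length $O(d/(k+1))$. The record depends only on the block and on a fixed random sample of blocks. Exact matches among the records decide all but a few pairs.

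\subsection{Technical Overview}

\paragraph*{Guides}
Each block is aligned with a few sampled blocks, which are aligned with a sparser sample, and so on. We call these alignments \emph{guides}. As in the distance oracles of Thorup and Zwick \cite{TZ05}, a block keeps its best partner in the next sample and the few partners that beat it. Two blocks may align at many shifts, but a logarithmic number of shifts generates the rest; analogous facts for a fixed pattern appear in \cite{CKP19,KNW24}. Consequently, each short piece of a cheap alignment $\cA$ is followed closely by a composition $\cB$ of few guides.

\paragraph*{Recovering the optimum}
The composition $\cB$ may cost much more than $\cA$. However, two cheap alignments can stay apart only on a compressible substring \cite{GJKT24,CKW23}. If $\cA$ is optimal, the complexity of that substring is bounded by the local cost of one guide. So we learn, around each guide, all substrings whose complexity is small compared with the guide's cost on them. Kociumaka, Nogler, and Wellnitz \cite{KNW24} use this kind of local budget, and the closure of known equalities, for one pattern and one text. We show that the budget can be spent on each guide separately, before the other block is known.

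\paragraph*{Finding the guides}
Choosing guides is itself a local alignment problem. We break this circularity by introducing a resolution $\tau$, at which a burst of $\tau$ edits has constant cost. At $\tau\approx d/k$ we can afford to index all length-$\tau$ substrings of a block, using the quantum synchronizing sets of \cite{JN23}. The guides at resolution $2\tau$ then reveal the \emph{exactly} optimal alignments at resolution $\tau$, from which we choose new guides. No error accumulates, and at $\tau=1$ we recover edit distance.

\paragraph*{Lower bound}
We encode each bit of a label by the number of foreign characters inserted into a periodic string. Two encodings are within $k$ edits exactly when their labels agree, while reading a bit takes $\widetilde\Omega(\sqrt{kd})$ queries. We compose this encoding with claw detection.

\subsection{Paper Organization}
Section~\ref{sec:prelim} gives definitions and the results we cite. Section~\ref{sec:records} constructs the records and is entirely classical. Section~\ref{sec:lcs} proves Theorems~\ref{thm:upper} and~\ref{thm:lower}. Section~\ref{sec:open} lists open problems.

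\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and Basic Properties of Alignments}

Logarithms are binary, $n$ is sufficiently large, and $|\Sigma|\le n^{O(1)}$. A \emph{fragment} is an interval $[x\dd x')$ of positions in a string. A \emph{$q$-window} is a fragment of length $q$. Two windows are \emph{equal} if they spell the same string.

An \emph{alignment} $f\colon U\to V$ is an increasing partial injection from the positions of the \emph{source} fragment $U$ to those of the \emph{target} fragment $V$ that matches only equal characters. A \emph{run} is a maximal sequence of matched pairs $(x,y),(x+1,y+1),\dots$. An alignment is \emph{perfect} if it leaves no position unmatched. The matched pairs divide the unmatched positions into gaps. Charge $\max\{a,a'\}$ for a gap with $a$ positions of $U$ and $a'$ positions of $V$, and let $\ed(f)$ be the total charge. The edit distance $\ed(U,V)$ is the minimum of $\ed(f)$. For a \emph{resolution} $\tau\ge1$, define the cost
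\[c_\tau(f)=\runs(f)+\frac{\text{number of unmatched positions in $U$ and $V$}}{2\tau}.\]
The definitions give
\begin{equation}\label{eq:costs}
c_{2\tau}(f)\le c_\tau(f)\le 2c_{2\tau}(f),\qquad \ed(f)\le 2c_1(f),\qquad c_1(f)\le 2\ed(f)+1.
\end{equation}

A pair of integers $(x,y)$ is a \emph{cut} of $f$ if $x'<x\iff f(x')<y$ for every matched $x'$. Its \emph{diagonal} is $y-x$. Cuts are closed under coordinatewise maximum and minimum. If $(x,y)$ is a cut of $f$ and $(y,z)$ is a cut of $g$, then $(x,z)$ is a cut of $g\circ f$. For $U=[u\dd u')$ and $V=[v\dd v')$, the cuts $(u,v)$ and $(u',v')$ are the \emph{corners}, and cuts between them (inclusive) are \emph{inner}. Two cuts $(x,y)\le(x',y')$ delimit a \emph{segment}, which is the restriction of $f$ viewed as an alignment $[x\dd x')\to[y\dd y')$. A segment delimited by inner cuts is \emph{inner}, and costs at most as much as $f$.

Let $D_q(U)$ be the number of distinct length-$q$ substrings of $U$. We use a truncated form of substring complexity (see \cite{KNP23}):
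\[\delta_\tau(U)=\max_{q\ge\tau}D_q(U)/q.\]

\begin{lemma}\label{lem:basic}
Let $f\colon U\to V$ be an alignment and $c=c_\tau(f)$.
\begin{enumerate}
\item[(a)] Every alignment $g\colon V\to W$ satisfies $c_\tau(g\circ f)\le c+c_\tau(g)$.
\item[(b)] The diagonals of the inner cuts lie in an interval of length $2\tau c$. Every integer is the first coordinate of a cut with diagonal in this interval, and likewise for the second coordinate.
\item[(c)] We have $|\delta_\tau(U)-\delta_\tau(V)|\le2c$. If $U$ and $V$ are the same fragment and $f$ has no fixed point, then $\delta_\tau(U)\le2c$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A position of $U$ unmatched by $g\circ f$ is unmatched by $f$, or its image is unmatched by $g$. The same holds symmetrically for $W$. The runs of $f$ and $g$ give two families of disjoint intervals in $V$, with at most $\runs(f)+\runs(g)$ nonempty intersections.

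(b) The diagonal of an inner cut exceeds that of the left corner by the number of unmatched positions before the cut in $V$, minus that number in $U$. Beyond the corners, continue diagonally.

(c) For $q\ge\tau$, call a $q$-window of $U$ broken if it is not inside a run. It then starts at an unmatched position or among the last $q-1$ positions of a run, so at most $2qc$ windows are broken. All other windows occur in $V$, which gives the first claim by symmetry. In the second claim, $f$ maps unbroken windows to equal windows of $U$. An increasing map without fixed points has no cycles, so iterating it leads from any window to an equal broken window.
\end{proof}

\subsection{Computational Model}
We count queries to the standard quantum oracles for $S_1$ and $S_2$, and other computation is free. Bounded-error subroutines are boosted to error $n^{-C}$ for a large constant $C$. A subroutine that computes a fixed function of the input can then be run coherently and its workspace uncomputed.

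\subsection{Basic Quantum Primitives}

\paragraph*{Grover search \cite{Gro96}} Searching $s$ items, each testable with $t$ queries, takes $\tO(t\sqrt s)$ queries.

\paragraph*{Quantum walk search \cite{Amb07,MNRS11}} Consider a reversible ergodic Markov chain with spectral gap at least $\gamma$, whose states carry input-dependent data. Suppose that it takes $\mathsf S$ queries to set up the data, $\mathsf U$ queries to update it along a step, and $\mathsf C$ queries to check whether a state is marked. One can distinguish having no marked state from having marked states of stationary mass at least $\varepsilon$ with $\tO\big(\mathsf S+\varepsilon^{-1/2}(\gamma^{-1/2}\mathsf U+\mathsf C)\big)$ queries.

\subsection{Quantum Algorithms on Strings}
For strings of length at most $q$, longest common prefixes, shortest periods, and lexicographically minimal rotations can be computed with $\hO(\sqrt q)$ queries \cite{AJ22,JN23}.

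A \emph{$\sigma$-synchronizing set} of a string $T$ \cite{KK19} is a set $\mathsf A$ of positions with two properties. First, whether $x\in\mathsf A$ depends only on the string $T[x\dd x+2\sigma)$. Second, $\mathsf A\cap[x\dd x+\sigma)$ is empty if and only if $T[x\dd x+3\sigma-1)$ has a period at most $\sigma/3$.

\begin{theorem}[{\cite[Theorem 3.2]{JN23}}]\label{thm:sync}
For $|T|=O(n)$ and $\sigma\le|T|/2$, a random seed defines a set $\mathsf A$ that is always $\sigma$-synchronizing. For each $x$, the set $\mathsf A\cap[x\dd x+\sigma)$ has expected size $\sigma^{o(1)}$. With high probability over the seed, it can be listed with $\hO((s+1)\sqrt\sigma)$ queries, where $s$ is its size.
\end{theorem}

\section{Local Alignments from Exact Comparisons}\label{sec:records}

For each multiple of $d$, take the next $3d$ characters of $S_1$, or as many as remain. Do the same for $S_2$. This gives $M=\lceil m/d\rceil$ and $N=\lceil n/d\rceil$ strings. Pad each with a new symbol to length $P$, the power of two in $[8d,16d)$, and repeat it infinitely in both directions. We call the results \emph{blocks}. The repetition only serves to avoid boundary cases, and we identify objects that differ by translating a block by $P$.

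A pair $(X,Y)$ of blocks of $S_1$ and $S_2$ is a \emph{solution} if a padding-free length-$d$ fragment of $X$ is within $k$ edits of a fragment of $Y$. The latter fragment has length less than $2d$, and dropping its padding does not increase the distance. Hence the instance is positive if and only if a solution exists.

For a power of two $q\le P/2$, a \emph{chunk of scale $q$} is the set of $q$-windows of a block that start in $[jq\dd(j+1)q)$, for some $j$. In this section the only access to the input is to \emph{open} a chunk. We are told exactly which pairs of open windows of the same length are equal.

\begin{theorem}[Records]\label{thm:records}
Let $1/N\le p\le1$, and sample each block of $S_2$ with probability $p$. One can assign to each block a \emph{record}, which is a set of chunks of scale at most $d/(k+1)$ determined by the input and by random choices made in advance. The records of the sampled blocks form the \emph{base}. With probability $1-O(1/n)$, the following hold.
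\begin{itemize}
\item \textbf{Efficiency:} The base is computed by opening $\hO((k+1)pN)$ chunks. Given the base, the record of any block is computed by opening $\hO(k+1)$ chunks.
\item \textbf{Correctness:} The equalities within the base and the records of $X$ and $Y$ either decide whether $(X,Y)$ is a solution, or flag the pair as \emph{suspicious}.
\item \textbf{Sparsity:} Each block of $S_1$ is in $\hO(1/p)$ suspicious pairs.
\end{itemize}
Moreover, any single pair can be decided by opening $\hO(k+1)$ chunks of scale at most $d/(k+1)$. All statements also hold with mismatches in place of edits.
\end{theorem}

We use the parameters
\[b=2^{\lceil\sqrt{\log n}\rceil},\quad L=3\lceil\sqrt{\log n}\rceil+2,\quad h=\lceil6\log n\rceil,\quad k_i=2^i(2k+1),\quad d_i=\frac{d}{3\cdot2^{i}},\quad \kappa=100hk_L.\]
Let $\ell$ be the largest power of two not exceeding $d_L/(100h)$, and let $\tau_0$ be the largest power of two not exceeding $\ell/(100\kappa)$. Then $P/\ell=n^{o(1)}$, and both $\kappa$ and $P/\tau_0$ are $\hO(k+1)$.

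If $\tau_0<1$, then $d=\hO(k+1)$, and the theorem holds with each record consisting of all scale-$1$ chunks of its block. So assume $\tau_0\ge1$. The resolutions are $\tau_0,\tau_0/2,\dots,1$.

\subsection{Learning Compressible Fragments}

Identify corresponding positions of equal open windows, and call two positions \emph{equivalent} if they are related by the transitive closure. Equivalent positions hold the same character. Two windows are equivalent if they are equivalent position by position.

A window is \emph{known} if it is equivalent to an open window of the same length. We can tell whether two known windows are equal, and if so they are equivalent. A fragment is \emph{$\tau$-known} if all its $\tau$-windows are known. An alignment is \emph{visible} if it matches only equivalent positions. Opening more chunks preserves these properties.

The next lemma uses the counting of leftmost occurrences familiar from block trees \cite{KNP23}.

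\begin{lemma}[Saturation]\label{lem:saturate}
Let $\tau$ be a resolution, and let $\mu$ be nonnegative weights on the positions of a block, with total $\|\mu\|$ per period. A deterministic procedure opens $O(P/\tau_0+\|\mu\|\log n)$ chunks, including all chunks of the block of scale $\tau_0$. Afterwards, every fragment $I$ with $|I|\le P/2$ and $1+\delta_\tau(I)\le\mu(I)$ is $\tau$-known.
\end{lemma}
\begin{proof}
Call $I$ \emph{$q$-heavy} if $|I|\le P/2$, $\mu(I)\ge1$, and $D_{q'}(I)/q'\le\mu(I)$ for all powers of two $q'\in[2q,2\tau_0]$. For $q=2\tau_0,\tau_0,\dots,\tau$, we find all $q$-heavy fragments and make them $q$-known. A $q$-heavy fragment is $2q$-heavy, and we can compute $D_{2q}$ of a $2q$-known fragment. So the previous stage lets us find the $q$-heavy fragments.

For $q\ge\tau_0$, open all chunks of scale $q$. For smaller $q$, choose a minimal family of $q$-heavy fragments that covers their union. Each position lies in at most two chosen fragments. For each chosen $I$, open the scale-$q$ chunks containing a window that starts
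\begin{itemize}
\item within distance $4q$ of an end of $I$, or
\item where the leftmost occurrence in $I$ of some length-$2q$ string starts.
\end{itemize}
A $q$-window of a $q$-heavy fragment starts in some chosen $I$. If the first rule does not open it, it is a prefix of a $2q$-window of $I$. That window is equivalent to its leftmost occurrence in $I$, whose prefix is open. So the $q$-window is known.

Suppose a leftmost occurrence starts at $x$, more than $4q$ from both ends of $I$. The $q$ windows of length $4q$ starting in $(x-q\dd x]$ contain it, so they are leftmost occurrences too. Each of them is counted for at most two chunks. Thus $I$ causes $2D_{4q}(I)/q+O(1)=O(\mu(I))$ openings, and the stage causes $O(\|\mu\|)$.
\end{proof}

\subsection{Construction of Guides and Records}

Let $\cD_0$ and $\cD_1$ be the sets of blocks of $S_1$ and $S_2$, and let $\cD_2\subseteq\cD_1$ be the sample. For $i\ge2$, form $\cD_{i+1}$ by keeping each block of $\cD_i$ with probability $1/b$. We assume $\cD_L=\emptyset$, which fails with probability at most $n^{-2}$.

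An \emph{anchor} of a block is a multiple $g$ of $\ell$ together with a direction. A fragment has the rightward anchor $g$ if it is of the form $[g\dd x)$, and the leftward anchor $g$ if it is of the form $[x\dd g)$. Its other end is \emph{free}.

\begin{definition}[Extensions]
An \emph{$i$-extension} at resolution $\tau$ from $X\in\cD_i$ to $Y\in\cD_{i+1}$ is an alignment $\cA\colon U\to V$ from a fragment of $X$ with a specified anchor to a fragment of $Y$, such that $d_i\le|U|\le d$ and $c_\tau(\cA)\le k_i$. Its \emph{length} is $|U|$. It is \emph{optimal} if it minimizes $c_\tau$ among all alignments from $U$ to fragments of $Y$ with the same corner at the anchor. It is \emph{$\ed$-optimal} if it minimizes $\ed$ among them.
\end{definition}

Fix $i$, $\tau$, a block $X\in\cD_i$, and an anchor of $X$. A block $Y\in\cD_{i+1}$ is \emph{special} if some $i$-extension from this anchor to $Y$ is longer than every $i$-extension from this anchor to a block of $\cD_{i+2}$. The block $X$ \emph{owns} the following optimal extensions, called \emph{guides}. All ties are broken by a fixed rule on block indices and positions.

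\paragraph*{The main guide} This is a longest optimal $i$-extension from the anchor to a block of $\cD_{i+2}$, if one exists.

\paragraph*{Guides to special blocks} These are defined only for $i\ge1$. We describe them for a rightward anchor $g$; leftward anchors are symmetric. Take a special block $Y$ and a \emph{bucket} $[j\ell\dd(j+1)\ell)$ in $Y$. Consider those $z$ in the bucket for which some $i$-extension has the corner $(g,z)$, if there are any. Let $f_z$ be a longest optimal one, and let $\lambda_z$ be its length. Let $z^*$ maximize $\lambda_z$, and put
\[s_z=z-z^*,\qquad H_z=[\min\{z,z^*\}\dd\max\{z,z^*\}+\lambda_z).\]
Scan the values $z$ by decreasing right end of $H_z$. Keep $z$ unless $s_z$ is a combination, with coefficients in $\{-1,0,1\}$, of the shifts kept before. Do a second, independent scan by increasing left end of $H_z$. The guides are $f_{z^*}$ and all $f_z$ kept in either scan.

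The $t$ shifts kept in a scan have distinct subset sums, since otherwise the latest shift involved in a coincidence would not have been kept. Hence $2^t\le2t\ell+1$, and so $t\le2\log n$.

\paragraph*{The record} For each resolution $\tau$, the record of $X$ contains the chunks opened by the following separate calls to Lemma~\ref{lem:saturate}, all with parameter $\tau$.
\begin{enumerate}
\item[(R1)] Saturate $X$, with weight $10h\kappa$ on the positions $g-1$ and $g$ for every multiple $g$ of $\ell$.
\item[(R2)] For each guide of resolution $2\tau$ owned by $X$, extend its source and its target by $\kappa\tau$ positions on both sides. Call the results its \emph{zones}. For each zone, saturate its block with weight $100h$ on the first and last position of every run, and weight $100h/\tau$ on every unmatched position of the zone.
\end{enumerate}

\begin{lemma}\label{lem:weights}
Let $f$ be a guide of resolution $2\tau$. After (R2), every $\tau$-window in a zone of $f$ is inside a run or is known. Moreover, if $I\to I'$ is a non-perfect segment of $f$ within the zones, with $c_\tau$-cost $t$, then $I$ or $I'$ has weight at least $50ht$.
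\end{lemma}
\begin{proof}
A window that is not inside a run contains an end of a run or is entirely unmatched. Its weight is at least $100h$, and its $\delta_\tau$ is at most $1$, so it is known.

In a non-perfect segment, each run is adjacent to a further position of $I$ or $I'$. On that side the run of $f$ ends as well, because cuts do not separate matched pairs. So each run and each unmatched position contributes at least $100h$ times its cost to the total weight of $I$ and $I'$.
\end{proof}

\subsection{Chains of Guides}

A guide of resolution $\tau$, or its inverse, \emph{links} $[x\dd x')$ to $[y\dd y')$ if each of $(x,y)$ and $(x',y')$ is within $4\tau k_L$ of an inner cut, in both coordinates. A \emph{chain} is a sequence of fragments in which each is linked to the next.

\begin{lemma}[Chains]\label{lem:chain}
Let $\cA$ be an $i$-extension at resolution $\tau$ from $X$ to $Y$. If $i=0$, assume that $Y$ is not special for its anchor. Let $F\to F'$ be an inner segment of $\cA$ with $|F|\le3\ell+2\tau k_i$. Then there is a chain from $F$ to $F'$ with at most $h-i$ links. Its guides have resolution $\tau$ and are owned by $X$, $Y$, or blocks of $\cD_2$.
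\end{lemma}
\begin{proof}
We use downward induction on $i$. There are no extensions for $i\ge L-1$. Write $\cA\colon U\to V$. By Lemma~\ref{lem:basic}(b), $|F'|\le3\ell+2\tau k_{i+1}\le4\ell$ and $0.99d_i\le|V|\le1.01d$.

\emph{Suppose $Y$ is not special.} The main guide $f$ then goes to some $Z\in\cD_{i+2}$, and its source contains $U$. Take an inner segment $f'\colon U\to V''$ of $f$, and an inner segment $F\to F''$ of $f'$. The alignment $f'\circ\cA^{-1}\colon V\to V''$ costs at most $k_{i+1}$ and has the inner segment $F'\to F''$.

If $F'$ starts in the left half of $V$, restrict this alignment to the shortest prefix of $V$ that has length at least $0.6|V|$ and ends at a multiple of $\ell$. Otherwise use the analogous suffix. The new source contains $F'$ and has length in $[d_{i+1},d]$, and we can choose the new corner so as to retain the segment $F'\to F''$. The result is an $(i+1)$-extension from $Y$ to $Z$. Induction gives a chain from $F'$ to $F''$. Reverse it, and prepend the link from $F$ to $F''$ given by $f$.

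\emph{Suppose $Y$ is special.} By symmetry, let $\cA$ extend rightward from the corner $(g,y)$, and use the notation for the bucket of $y$.

Suppose an interval $T$ and its translate $T+s_z$ both lie in $H_z$. Then $T\subseteq[z^*\dd z^*+\lambda_z)$, so $T-z^*+g$ lies in the sources of both $f_{z^*}$ and $f_z$. By Lemma~\ref{lem:basic}(b), these link it to $T$ and to $T+s_z$, with error at most $2\tau k_i$. Thus, if $z$ was kept, two links move an interval by $\pm s_z$ within $H_z$.

First link $F$ to $T=F-g+z^*$ using $f_{z^*}$. Both $T$ and $T+s_y$ lie in $H_y$. In either scan, $s_y$ is a signed sum of at most $2\log n$ shifts that were kept no later than $y$ was scanned. We perform these moves as follows.
\begin{itemize}
\item If $T$ starts at or after $z^*+d_i/2$, use the first scan and make the leftward moves first. The interval never starts before $z^*$, since $h\ell\le d_i/100$. It never ends after $H_y$ ends. By the order of the scan, it stays inside every $H_z$ used.
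\item Otherwise use the second scan and make the rightward moves first. The interval never ends after $z^*+d_i$, and never starts before $H_y$ starts. Again it stays inside every $H_z$ used.
\end{itemize}
We arrive at $F-g+y$. Its ends are within $2\tau k_i$ of those of $F'$, so we may replace it by $F'$. The number of links is at most $1+4\log n\le h-L$.
\end{proof}

\subsection{Visibility of Optimal Extensions}

The following lemma is the core of the proof.

\begin{lemma}[Visibility]\label{lem:visible}
Let $\cA$ be an $i$-extension at resolution $\tau$ from $X$ to $Y$. Assume that $\cA$ is optimal, or that $\tau=1$ and $\cA$ is $\ed$-optimal. If $i=0$ and $\tau<\tau_0$, assume also that $Y$ is not special for its anchor at resolution $2\tau$. Then $\cA$ is visible once (R1) and (R2) have been performed, at all resolutions at least $\tau$, for $X$, $Y$, and the blocks of $\cD_2$.
\end{lemma}
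\begin{proof}
Write $\cA\colon U\to V$. Every run of $\cA$ has length at least $\tau$, since unmatching a shorter run would reduce $c_\tau$. It therefore suffices to take a $\tau$-window $W$ inside a run, with image $W'$, and show that $W$ and $W'$ are equivalent. In particular, it suffices to show that both are known.

We use downward induction on $\tau$. For $\tau=\tau_0$ both windows are open. Let $\tau<\tau_0$. Every guide is optimal and has its target in a block of $\cD_2$, and such blocks are never special for $i=0$. So, by induction, the guides of resolution $2\tau$ owned by $X$, $Y$, or blocks of $\cD_2$ are visible.

Let $F$ consist of the positions of $U$ within distance $\ell$ of $W$, so that $\ell\le|F|\le3\ell$. Take an inner segment $F\to F'$, using a corner of $\cA$ wherever $F$ reaches an end of $U$. By \eqref{eq:costs}, $\cA$ is also an $i$-extension at resolution $2\tau$. Lemma~\ref{lem:chain} gives a chain $F=F_0,\dots,F_s=F'$ with $s\le h$. Let $f_1,\dots,f_s$ be its guides, inverted as needed, and let $\cB=f_s\circ\dots\circ f_1$ as a partial map. A \emph{common pair} is a pair matched by both $\cA$ and $\cB$ whose source position lies in $F$.

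\medskip\noindent\textbf{Case 1: $W$ contains the source position of a common pair.}
Move $W$ through $f_1,f_2,\dots$ as long as it lies inside a run. At each step it contains a matched position of the next guide, so it lies in that guide's zone. If it passes through all guides, it arrives at $W'$, and the two are equivalent. Otherwise it reaches a known window by Lemma~\ref{lem:weights}, so $W$ is known. The same argument applies backwards from $W'$, which settles this case.

\medskip\noindent\textbf{Case 2: $W$ contains no such position.}
Let $I$ be the maximal interval with $W\subseteq I\subseteq F$ that contains no source position of a common pair. Call a side of $I$ \emph{pinned} if it is adjacent to a common pair. Otherwise it is an end of $F$, and we call it \emph{loose}. Let $\cA'\colon I\to J$ be the segment of $\cA$ cut next to the common pair on each pinned side, and at the corner of $F\to F'$ on each loose side. Note that $W'\subseteq J$.

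We cut the chain at the same places. A \emph{chain cut} is a tuple $(x_0,\dots,x_s)$ in which each $(x_{j-1},x_j)$ is a cut of $f_j$ within its zones. On a pinned side, the trajectory of the common pair gives a chain cut.

Consider a loose right side, where $\cA'$ has the corner $(x,y)$. Put $\rho=8\tau k_L$, which is the error allowed in a link, and let $a_j$ be the left end of $F_j$. The diagonals of the inner cuts of $f_j$ are within $3\rho$ of $a_j-a_{j-1}$, and the lengths of $F_{j-1}$ and $F_j$ differ by at most $5\rho$. Starting from $x_0=x$, Lemma~\ref{lem:basic}(b) gives successive cuts along which $x_j-a_j$ changes by at most $3\rho$ per step. They stay within $9h\rho\le\kappa\tau$ of the sources and targets of the guides, so they form a chain cut. Starting from $x_s=y$ gives a second chain cut. Use the first if its last coordinate is at least $y$, and otherwise use the coordinatewise maximum of the two. We obtain a chain cut with
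\[x\le x_0\le x+\kappa\tau,\qquad y\le x_s\le y+\kappa\tau,\qquad\text{and}\qquad x_0=x\ \text{ or }\ x_s=y.\]
A loose left side is symmetric.

The left chain cut is coordinatewise at most the right one. If a side is pinned, this follows from the definition of a cut. If both are loose, it follows from $|F|\ge\ell\ge100\kappa\tau$. We thus have segments $f'_j\colon I_{j-1}\to I_j$ within the zones, with $I\subseteq I_0$ and $J\subseteq I_s$.

\emph{It suffices to show that one $I_j$ is $\tau$-known.} Indeed, by Lemma~\ref{lem:weights}, a $\tau$-window of $I_{j\pm1}$ is known already, or a visible run maps it to a window of $I_j$. So the property spreads to $I_0\supseteq W$ and $I_s\supseteq W'$.

Let $\cB'=f'_s\circ\dots\circ f'_1$, and put
\[t_A=c_\tau(\cA'),\qquad t=\sum_j c_\tau(f'_j),\qquad e=|I_0\setminus I|+|I_s\setminus J|.\]
Viewed as an alignment $I_0\to I_s$, the segment $\cA'$ costs $t_A+e/(2\tau)$. It shares no pair with $\cB'$, so $(\cB')^{-1}\circ\cA'$ has no fixed point. Lemma~\ref{lem:basic}(a,c) gives
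\begin{equation}\label{eq:delta}
\delta_\tau(I_0)\le2t_A+2t+e/\tau,\qquad \delta_\tau(I_j)\le\delta_\tau(I_0)+2t\quad\text{for all }j.
\end{equation}

\medskip\noindent\textbf{Case 2a: some loose side is not the free end of $U$.}
Then $I$ reaches the anchor or has length greater than $\ell$. Either way, $I_0$ has weight at least $10h\kappa$ in (R1). Each $f'_j$ lies within the zones, so it costs at most $2k_L+2\kappa\le3\kappa$. Also $t_A\le k_L$ and $e\le2\kappa\tau$. By \eqref{eq:delta}, $1+\delta_\tau(I_0)\le10h\kappa$. So $I_0$ is $\tau$-known.

\medskip\noindent\textbf{Case 2b: the side facing the anchor is pinned, and the other side is pinned or is the free end of $U$.}
Now $I_0=I$ or $I_s=J$. Comparing lengths using Lemma~\ref{lem:basic}(b) gives $e\le2\tau(t_A+t)$.

If both sides are pinned, let $\cE=\cB'$. Otherwise let $\cE$ be an inner segment of $\cB'$ with source $I$ and the same pinned corner. Replacing $\cA'$ by $\cE$ in $\cA$ preserves the source and the corner at the anchor. We claim that
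\begin{equation}\label{eq:exchange}
t_A\le4t+2,\qquad\text{and $\cE$ is not perfect.}
\end{equation}

If $\cA$ is optimal, then $t_A\le c_\tau(\cE)+2\le t+2$, because costs add across the two cuts except that runs may merge there. A perfect $\cE$ merges with the adjacent run on every pinned side, so in that case optimality would force $t_A\le1$. As $\cA'$ contains a run, it would be perfect too.

If $\cA$ is $\ed$-optimal, then $\ed(\cA')\le\ed(\cE)$, because $\ed$ adds across cuts adjacent to matched pairs. Hence $t_A\le4t+1$ by \eqref{eq:costs}. Again, a perfect $\cE$ would force $\cA'$ to be perfect.

Two perfect alignments with the same source and a common corner coincide, whereas $\cA'$ and $\cE$ share no pair. This proves \eqref{eq:exchange}.

Since $\cE$ is not perfect, some $f'_j$ is not perfect. Let $t^*$ be the largest cost of such a segment. The first one has a source of length $|I_0|\ge\tau$, so $t^*\ge1/2$. Perfect segments cost at most $1$, so $t\le2ht^*$. By \eqref{eq:delta} and \eqref{eq:exchange}, every $j$ satisfies
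\[1+\delta_\tau(I_j)\le1+4t_A+6t\le22t+9\le50ht^*.\]
By Lemma~\ref{lem:weights}, the source or the target of the segment of cost $t^*$ has weight at least $50ht^*$ in (R2). That fragment is $\tau$-known, as required.
\end{proof}

\subsection{Algorithm for Computing the Records}

\begin{proof}[Proof of Theorem~\ref{thm:records}]
\emph{Special blocks are few.} Fix $i$, $\tau$, $X$, and an anchor, and condition on $\cD_{i+1}$. Rank its blocks by the length of their longest extension from the anchor. Special blocks precede every block of $\cD_{i+2}$ in this ranking. By a union bound, with probability $1-O(1/n)$ their number is always $O(b\log n)$ for $i\ge1$ and $O(p^{-1}\log n)$ for $i=0$, and also $|\cD_2|=\tO(pN)$. Assume these bounds.

\emph{Efficiency.} There are $n^{o(1)}$ choices of $i$, resolution, anchor, and bucket. So every block owns $n^{o(1)}$ guides. Each call to Lemma~\ref{lem:saturate} has total weight $\hO(k+1)$, and hence a record has $\hO(k+1)$ chunks.

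To compute the record of $X$, go through the resolutions in decreasing order. Steps (R1) and (R2) at resolution $\tau$ need only the guides of resolution $2\tau$. After these steps, Lemma~\ref{lem:visible} shows that all optimal extensions at resolution $\tau$ from $X$ to blocks of $\cD_2$ are visible. Any increasing matching of equivalent positions is a true alignment. So these optimal extensions are exactly the visible extensions that are optimal among visible ones, and we can list them without opening more chunks. They determine the guides of $X$ at resolution $\tau$.

For the base, run this procedure on all blocks of $\cD_2$ together, one resolution at a time. For any other block, run it with the base given.

\emph{Sparsity.} Flag $(X,Y)$ as suspicious if, at some resolution, a visible $0$-extension from $X$ to $Y$ is longer than the main guide of its anchor. A missing guide counts as having length zero. In a suspicious pair, $Y$ is special for some anchor and resolution. So $X$ is in $\hO(1/p)$ suspicious pairs.

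\emph{Correctness.} Conversely, suppose $Y$ is special for an anchor of $X$, and take the largest resolution at which this happens. Lemma~\ref{lem:visible} applies at that resolution, so the pair is suspicious. Thus, in a pair that is not suspicious, $Y$ is never special.

Let such a pair be a solution, with $|U|=d$ and $\ed(U,V)\le k$. Split $U$ at a multiple of $\ell$ into two parts of length at least $d/3$. Split $V$ so that the two edit distances sum to at most $k$. For each part of $U$, take an alignment that minimizes $\ed$ among those with the splitting point as a corner. By \eqref{eq:costs}, both are $\ed$-optimal $0$-extensions at resolution $1$, so both are visible. Their union is a visible alignment of $U$ with $\ed\le k$. Hence the pair is a solution if and only if a visible alignment witnesses this.

\emph{A single pair.} Lemmas~\ref{lem:chain} and~\ref{lem:visible} do not use the randomness of the samples. Apply the construction with $\cD_0=\{X\}$, $\cD_1=\cD_2=\{Y\}$, and $\cD_3=\emptyset$. There is at most one special block per anchor, and the pair is not suspicious.

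\emph{Mismatches.} Allow only alignments whose corners and matched pairs lie on one diagonal, and only cuts on that diagonal. This class is closed under inverses, compositions, and segments. Define extensions, optimality, and guides within it. The proof of Lemma~\ref{lem:chain} now gives links without error. So the argument of Case 1 in Lemma~\ref{lem:visible} needs no common pair: moving $W$ along the diagonals of the guides either reaches $W'$ or shows that $W$ is known, and likewise for $W'$. Under the lemma's assumption on special blocks, every extension whose runs have length at least $\tau$ is therefore visible. This includes all optimal extensions and all extensions at resolution $1$. The rest of the proof is unchanged.
\end{proof}

\section{Longest Common Substring with $k$ Edits}\label{sec:lcs}

We first implement the opening of chunks with quantum queries and run a quantum walk on the records. We then prove the lower bound.

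\subsection{Upper Bound}

The next lemma adapts the use of synchronizing positions and minimal rotations for exact LCS \cite{CKPR21,AJ22,JN23}.

\begin{lemma}[Opening a chunk]\label{lem:index}
With high probability over seeds fixed in advance, every set of chunks has an \emph{index} with the following properties. It is a function of the set, the input, and the seeds. It determines all equalities between open windows of the same length, and it determines the index of every subset. Adding a chunk of scale $q$ takes $\hO(\sqrt q)$ queries.
\end{lemma}
\begin{proof}
Treat each scale separately. For $q\le4$, store the characters. Otherwise, apply Theorem~\ref{thm:sync} with $\sigma=q/4$ to the concatenation of three periods of every block, and place each chunk in the middle period. Use $O(\log n)$ independent seeds.

The windows of a chunk span fewer than $2q$ positions. Call a seed \emph{good} for the chunk if the number of synchronizing positions there is at most ten times the bound on its expectation. This has probability at least $0.9$. So, with high probability, every two chunks share a good seed. By truncating the listing algorithm, we can find the good seeds of a chunk, and their synchronizing positions, with $\hO(\sqrt q)$ queries. Each such position gives two \emph{keys}: the $q$ characters starting there, and the $q$ characters before it in reverse order.

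Also split the starting positions of the chunk into four quarters. The windows of a quarter share a fragment of length $3q/4$. Compute its shortest period. If this is at most $q/12$, extend it in both directions by up to $q$ positions. Store the period and its extent, and add as a key an occurrence of the minimal rotation of the period.

The index stores these integers, the addresses of the keys, their lexicographic order (with ties broken by address), and the longest common prefix lengths of neighbors. These determine the longest common prefix lengths of all pairs of keys. A chunk has $n^{o(1)}$ keys, and each is inserted by binary search with $\hO(\sqrt q)$ queries.

It remains to see that the index certifies every equality between open windows $W,W'$. Take a seed that is good for both chunks. If $W$ has a synchronizing position at an offset at most $q/2$, then $W'$ has one at the same offset, and their keys certify the equality. Otherwise the prefix and the suffix of $W$ of length $3\sigma-1$ have periods at most $q/12$. By the periodicity lemma, so does $W$, and its shortest period is that of the fragment shared by its quarter. The same holds for $W'$. The equality is then certified by equal minimal rotations occurring at the same offset modulo the period.
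\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $r=\min\{M,\lceil(MN)^{1/3}\rceil\}$ and $\Lambda=\sqrt{(k+1)d}$. Apply Theorem~\ref{thm:records} with $p=r/N$, and assume that its random choices and those of Lemma~\ref{lem:index} succeed. Opening $\hO(k+1)$ chunks of scale at most $d/(k+1)$ takes $\hO(\Lambda)$ queries. Compute the base once, with $\hO(r\Lambda)$ queries.

A state of the walk is a pair $(R_1,R_2)$ of $r$-element sets of blocks of $S_1$ and $S_2$. In a step, each set loses a uniformly random element and then gains a uniformly random element not currently in it. This chain is reversible, has the uniform stationary distribution, and has spectral gap at least $1/r$.

The data of a state consists of the records of its blocks and the index of their union with the base. It does not depend on how the state was reached. Adding a block takes $\hO(\Lambda)$ queries, and the old data can be erased because the new data determines it. Removal is the inverse operation. Hence $\mathsf S=\hO(r\Lambda)$ and $\mathsf U=\hO(\Lambda)$.

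Let $\Gamma=n^{o(1)}$ be such that each block of $S_1$ is in at most $\Gamma N/r$ suspicious pairs. Mark a state if $R_1\times R_2$ contains a solution and at most $2r(1+\Gamma)$ suspicious pairs. To check a state, list its suspicious pairs from the data, and reject if there are too many. The data decides all other pairs. Run Grover search over the suspicious pairs, deciding each with $\hO(\Lambda)$ queries. Thus $\mathsf C=\hO(\sqrt r\Lambda)$.

If there is no solution, no state is marked. Otherwise, a random state contains a fixed solution with probability $r^2/(MN)$. Conditioned on this, each other block of $S_2$ is in $R_2$ with probability at most $r/N$. The expected number of suspicious pairs is then at most $r(1+\Gamma)$. By Markov's inequality, we may take $\varepsilon=r^2/(2MN)$. The total number of queries is
\[\hO\Big(\Lambda\big(r+\sqrt{MN/r}\big)\Big)=\hO\Big(\Lambda\big(\sqrt N+(MN)^{1/3}\big)\Big).\]
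Substituting $M=O(m/d)$ and $N=O(n/d)$ finishes the proof.
\end{proof}

\subsection{A Matching Lower Bound}

Let $Q$ denote bounded-error quantum query complexity. We use four known facts.
\begin{enumerate}
\item[(F1)] \emph{Claw detection} asks whether two lists of $M\le N$ labels share a label. With $M+N$ or more possible labels, it requires $\Omega(\sqrt N+(MN)^{1/3})$ queries \cite{AS04,Zha05,Tan24}.
\item[(F2)] If each input symbol of a function $f$ is hidden as the only non-$\star$ entry of a string of length $w$, the resulting problem requires $\Omega(Q(f)\sqrt w)$ queries \cite{BHK19}.
\item[(F3)] Partial Boolean functions satisfy $Q(f\circ g)=\Omega(Q(f)Q(g))$ \cite{HLS07,LMR11,Kim13}.
\item[(F4)] Deciding whether $z,z'\in\{0,1\}^w$ have Hamming weights $(A,A+1)$ or $(A+1,A)$ requires $\Omega(\sqrt{(A+1)(w-A)})$ queries. This is Ambainis's adversary bound \cite{Amb02}, for the relation that flips one zero of $z$ and one one of $z'$.
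\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
In this proof, let $M=\max\{1,\lfloor m/(4d)\rfloor\}$ and $N=\max\{1,\lfloor n/(4d)\rfloor\}$. We will choose a budget $k'\le k$ and put $d'=d-k+k'\ge d/2$. The labels of a claw instance are encoded as strings $X_1,\dots,X_M$ of length $d'$ and strings $Y_1,\dots,Y_N$. Form $S_1$ by separating the $X_i$ with $\#^{k+1}$ and appending $\#$'s up to length $m$. Form $S_2$ from the $Y_j$ in the same way, with another new symbol $\&$. Two observations reduce the analysis to single pairs.
\begin{itemize}
\item If some $X_i$ is within $k'$ edits of a substring of some $Y_j$, the instance is positive. Indeed, take $X_i$ and the next $k-k'$ symbols.
\item If the instance is positive, there are substrings $U$ of some $X_i$ and $V$ of some $Y_j$ with $|U|\ge d'-k'$ and $\ed(U,V)\le k'$. Indeed, neither witness contains a whole separator. The witness in $S_1$ contains between $k-k'$ and $k$ symbols $\#$, each using its own edit. Restrict the alignment to the remaining symbols, and drop any $\&$'s.
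\end{itemize}
Let $B=\lceil\log(2n)\rceil$ and $K=\min\{k,d/(1000B)\}$.

\medskip\noindent\emph{Few edits: $K<12B$.}
Here $k=O(\log^2n)$. We take $k'=0$ and follow the reduction for exact LCS in \cite{JN23}. Let $X_i$ hide its label among $d'-1$ stars. Let $Y_j$ do the same, with $d'$ further stars on each side. Then $X_i$ occurs in $Y_j$ exactly when their labels agree, and (F1) and (F2) give the bound. This construction fits if $n\ge4d$. If $n<4d$, the claim is just $\widetilde\Omega(\sqrt d)$. It follows from unstructured search, with $X_1=\star^{d'}$ and $Y_1\in\{\star,1\}^{d'}$.

\medskip\noindent\emph{Many edits: $K\ge12B$.}
Choose the largest $A\ge1$ with $k':=4B(2A+1)\le K$, and let $w=\lfloor d/(100B)\rfloor\ge10k'$. Then $Aw=\Omega(kd/B^3)$. For $z\in\{0,1\}^w$, obtain $E(z)$ by the replacements
\[0\mapsto\mathtt{ababab},\qquad 1\mapsto\mathtt a{\star}\mathtt{ba}{\star}\mathtt b.\]
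Let $Z=(\mathtt{ab})^{3w}$ and $G=(\mathtt{ab})^{4k'}$. The \emph{section} for $z$ is
\[G\,E(z)\,G\,Z\,G\quad\text{in the strings }X_i,\qquad\qquad G\,Z\,G\,E(z)\,G\quad\text{in the strings }Y_j.\]
Write each label with $B$ bits. Represent a bit $\beta$ by two vectors of weights $A+\beta$ and $A+1-\beta$. If $C_1,\dots,C_{2B}$ are the sections for these vectors, the label is encoded as
\[G\,\$\,C_1\,\$\,C_2\,\$\cdots\$\,C_{2B}\,\$\,G,\]
followed by $\mathtt a$'s up to length $d'$. This fits, because $2B(12w+24k'+1)+16k'+1\le d/2$. Each encoding contains exactly $k'/2$ stars, and each of its characters depends on at most one bit of the vectors.

Deleting the stars turns a section for $z$ into $(\mathtt{ab})^{6w+12k'-|z|}$, where $|z|$ is the weight of $z$. So equal labels give $\ed(X_i,Y_j)\le k'$.

Conversely, take $U$ and $V$ as in the second observation, and fix an optimal sequence of edits. It matches at least $d'-2k'$ positions. Therefore $U$ and $V$ contain all stars and all $\$$'s of $X_i$ and $Y_j$. Also, two positions paired by a match or a substitution have the same number of matches before them, so their indices in $X_i$ and $Y_j$ differ by at most $2k'$.

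The stars of $X_i$ are at distance at least $8k'$ from those of $Y_j$, so no two stars are paired. The $k'$ stars thus require $k'$ distinct edits, and every edit involves a star.

Suppose a star of $X_i$ is substituted. Its neighbors $\mathtt a$ and $\mathtt b$ are far from the stars of $Y_j$, so they are matched. Their partners lie in a stretch $GZG$ of $Y_j$, where no symbol can be inserted. So exactly one position lies between the partners. But symbols at distance two in $GZG$ are equal, a contradiction. Symmetrically, no star of $Y_j$ is substituted.

Hence $U$ and $V$ become equal when their stars are deleted. Comparing the lengths between consecutive $\$$'s shows that corresponding vectors have equal weights. So the labels agree.

The instance thus computes claw detection, with every input bit replaced by the problem in (F4). By (F1), (F3), and (F4), it requires
\[\Omega\Big(\big(\sqrt N+(MN)^{1/3}\big)\sqrt{Aw}\Big)=\widetilde\Omega\Big(\sqrt k\,\big(\sqrt n+(mn)^{1/3}/d^{1/6}\big)\Big)\]
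queries.
\end{proof}

\section{Open Problems}\label{sec:open}
Three questions remain.
\begin{itemize}
\item For which $k$ can Theorem~\ref{thm:upper} be matched in time complexity? For large $k$ this runs into the question of whether edit distance has a truly subquadratic quantum algorithm, on which we make no progress.
\item Is the upper bound tight for mismatches in the whole parameter range? Our reduction relies on insertions and deletions.
\item Can the $n^{o(1)}$ factors be made polylogarithmic? They come from the synchronizing sets and from the hierarchy of samples.
\end{itemize}

\begin{thebibliography}{MNRS11}
\small
\bibitem[AJ22]{AJ22} S. Akmal and C. Jin. Near-optimal quantum algorithms for string problems. SODA 2022.
\bibitem[Amb02]{Amb02} A. Ambainis. Quantum lower bounds by quantum arguments. \emph{J. Comput. Syst. Sci.}, 2002.
\bibitem[Amb07]{Amb07} A. Ambainis. Quantum walk algorithm for element distinctness. \emph{SIAM J. Comput.}, 2007.
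\bibitem[AS04]{AS04} S. Aaronson and Y. Shi. Quantum lower bounds for the collision and the element distinctness problems. \emph{J. ACM}, 2004.
\bibitem[BHK+19]{BHK19} G. Brassard, P. H{\o}yer, K. Kalach, M. Kaplan, S. Laplante, and L. Salvail. Key establishment \`a la Merkle in a quantum world. \emph{J. Cryptology}, 2019.
\bibitem[CCI+18]{CCI18} P. Charalampopoulos, M. Crochemore, C. S. Iliopoulos, T. Kociumaka, S. P. Pissis, J. Radoszewski, W. Rytter, and T. Wale\'n. Linear-time algorithm for long LCF with $k$ mismatches. CPM 2018.
\bibitem[CKP19]{CKP19} R. Clifford, T. Kociumaka, and E. Porat. The streaming $k$-mismatch problem. SODA 2019.
\bibitem[CKPR21]{CKPR21} P. Charalampopoulos, T. Kociumaka, S. P. Pissis, and J. Radoszewski. Faster algorithms for longest common substring. ESA 2021.
\bibitem[CKW23]{CKW23} A. Cassis, T. Kociumaka, and P. Wellnitz. Optimal algorithms for bounded weighted edit distance. FOCS 2023.
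\bibitem[GJKT24]{GJKT24} D. Gibney, C. Jin, T. Kociumaka, and S. V. Thankachan. Near-optimal quantum algorithms for bounded edit distance and Lempel--Ziv factorization. SODA 2024. arXiv:2311.01793.
\bibitem[Gro96]{Gro96} L. K. Grover. A fast quantum mechanical algorithm for database search. STOC 1996.
\bibitem[HL\v S07]{HLS07} P. H{\o}yer, T. Lee, and R. \v Spalek. Negative weights make adversaries stronger. STOC 2007.
\bibitem[JN23]{JN23} C. Jin and J. Nogler. Quantum speed-ups for string synchronizing sets, longest common substring, and $k$-mismatch matching. SODA 2023. arXiv:2211.15945.
\bibitem[Kim13]{Kim13} S. Kimmel. Quantum adversary (upper) bound. \emph{Chicago J. Theor. Comput. Sci.}, 2013.
\bibitem[KK19]{KK19} D. Kempa and T. Kociumaka. String synchronizing sets: sublinear-time BWT construction and optimal LCE data structure. STOC 2019.
\bibitem[KNP23]{KNP23} T. Kociumaka, G. Navarro, and N. Prezza. Toward a definitive compressibility measure for repetitive sequences. \emph{IEEE Trans. Inf. Theory}, 2023.
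\bibitem[KNW24]{KNW24} T. Kociumaka, J. Nogler, and P. Wellnitz. On the communication complexity of approximate pattern matching. STOC 2024. arXiv:2403.18812.
\bibitem[KNW25]{KNW25} T. Kociumaka, J. Nogler, and P. Wellnitz. Near-optimal-time quantum algorithms for approximate pattern matching. SODA 2025. arXiv:2410.06808.
\bibitem[LMR+11]{LMR11} T. Lee, R. Mittal, B. W. Reichardt, R. \v Spalek, and M. Szegedy. Quantum query complexity of state conversion. FOCS 2011.
\bibitem[LS22]{LS22} F. Le Gall and S. Seddighin. Quantum meets fine-grained complexity: sublinear time quantum algorithms for string problems. ITCS 2022.
\bibitem[MNRS11]{MNRS11} F. Magniez, A. Nayak, J. Roland, and M. Santha. Search via quantum walk. \emph{SIAM J. Comput.}, 2011.
\bibitem[SW81]{SW81} T. F. Smith and M. S. Waterman. Identification of common molecular subsequences. \emph{J. Mol. Biol.}, 1981.
\bibitem[TACA18]{TACA18} S. V. Thankachan, C. Aluru, S. P. Chockalingam, and S. Aluru. Algorithmic framework for approximate matching under bounded edits with applications to sequence analysis. RECOMB 2018.
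\bibitem[Tan24]{Tan24} S. Tani. Approximate degrees of multisymmetric properties with application to quantum claw detection. arXiv:2410.02243, 2024.
\bibitem[TZ05]{TZ05} M. Thorup and U. Zwick. Approximate distance oracles. \emph{J. ACM}, 2005.
\bibitem[Zha05]{Zha05} S. Zhang. Promised and distributed quantum search. COCOON 2005.
\end{thebibliography}

\end{document}
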